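# The space of topological $q$-expansions, and coherent Adams operations on tmf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies proved that, away from 2, an $\mathbb E_\infty$-map $\mathrm{tmf}\to KO[[q]]$ is determined up to 3-homotopy by its effect on $K$-homology. We compute all homotopy groups of the space of $q$-expansion maps, with no prime inverted. The bound 3 is optimal for $KO[[q]]$, and integrally there are exactly four homotopy classes. For $KO((q))$ completed at an odd prime, the map is unique up to contractible choice. We deduce that the Adams operations form a fully coherent action of $\mathbb Z_p^\times/\{\pm1\}$ on $\mathrm{tmf}_p$ for every prime $p$, and of $\mathbb Z[1/n]^\times/\{\pm1\}$ on $\mathrm{tmf}[1/n]$.

## 1. Introduction

All ring spectra and their maps are $\mathbb E_\infty$. A subscript $p$ denotes $p$-completion, and a subscript $\Lambda\subset\mathbb Q$ denotes localisation. Put
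$$KO[[q]]=\lim_r KO\otimes\mathbb S[q]/q^r\simeq KO\otimes \mathbb S[[q]],\qquad KO((q))=KO[[q]][q^{-1}].$$
A *$q$-expansion map* is a map that induces the $q$-expansion of modular forms on rational homotopy groups. Hill and Lawson [HL] construct a pullback square
$$\begin{array}{ccc}\mathrm{Tmf}&\longrightarrow&KO[[q]]\\ \downarrow&&\downarrow\\ \mathrm{TMF}&\longrightarrow&KO((q))\end{array}\tag{1}$$
whose rows are $q$-expansion maps.

For $f\colon R\to B$, let $X(f)\subset\mathrm{CAlg}(R,B)$ be the union of the components of maps that agree with $f$ on rational homotopy groups. In our cases this is the same as agreeing on $K_0$ (see §3.1). In Davies's terminology, $f$ is *unique up to $n$-homotopy* if $X(f)$ is $(n-1)$-connected.

### Previous results

The best results I know on these spaces, and on coherence of the Adams operations on tmf, are those of Davies [D1]. They strengthen the uniqueness up to homotopy of [HL, Appendix A].

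* **[D1, Theorem A].** For $f\colon\mathrm{tmf}\to KO[[q]][\frac12]$, the space $X(f)$ is 2-connected. The same holds for $KO((q))[\frac12]$ and for the completions at odd primes.
* **[D1, Theorem B].** For $p$ odd, $1\ne G\subset\mathbb Z_p^\times$ finite, and $f\colon \mathrm{tmf}_p^{hG}\to KU[[q]]_p^{hG}$, the space $X(f)$ is $(2|G|-2)$-connected.
* **[D1, Theorems C and D].** The Adams operations of [D2] act on $\mathrm{tmf}[\frac1{2n}]$ in the homotopy 2-category. For $p$ odd they act on $\mathrm{tmf}_p^{hG}$ in the homotopy $(2|G|-2)$-category.

Davies and Linskens [DL] have since constructed a preferred $q$-expansion map from a derived Tate curve.

### New results

Let $u$ be the Bott class. Define the series $\Delta_f$ by $f_*(\Delta)=\Delta_fu^{12}$ in rational homotopy. Write $\wp(z)=z^2+z$.

**Theorem 1.** Let $p$ be any prime, and let $f\colon\mathrm{tmf}\to B$ satisfy $\Delta_f\neq0$.

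(a) Let $B=KO((q))_p$. If $p$ is odd, then $X(f)$ is contractible. If $p=2$, then $\pi_0X(f)$ is a torsor under $\mathbb F_2((q))/\wp\,\mathbb F_2((q))$, and each component is a $K(\mathbb Z/2,1)$.

(b) Let $B=KO[[q]]_p$. Then $\Delta_f$ is integral, and its reduction mod $p$ has finite $q$-adic order $e$. At every base point,
$$\pi_nX(f)\cong(\pi_{n+1}KO_p)^{e(p-1)}\qquad(n\ge2).$$
If $p$ is odd, $X(f)$ is simply connected. If $p=2$, it has $2^{e+1}$ components, each with fundamental group $(\mathbb Z/2)^{e+1}$.

A $q$-expansion map has $e=1$. Remark 3.3 treats $\Delta_f=0$ at odd primes.

**Theorem 2.** Let $\Lambda\subsetneq\mathbb Q$ be a subring, let $B$ be $KO[[q]]_\Lambda$ or $KO((q))_\Lambda$, and let $f\colon \mathrm{tmf}\to B$ satisfy $\Delta_f\ne0$. Put $Q=\big(\prod_p\pi_0B_p\big)_{\mathbb Q}\big/\pi_0B_{\mathbb Q}$, where products run over the primes not invertible in $\Lambda$. Then for $n\ge0$,
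$$\pi_nX(f)\cong\begin{cases}Q^2\oplus\prod_p\pi_nX(f_p)&n\equiv3\pmod 4,\\ \prod_p\pi_nX(f_p)&\text{otherwise.}\end{cases}$$
In particular, the space of $q$-expansion maps $\mathrm{tmf}\to KO[[q]]$ has exactly four components, and their homotopy groups are
$$\pi_n\cong\begin{cases}(\mathbb Z/2)^2&n=1,\\ \mathbb Z/2&n\ge8,\ n\equiv0,1\pmod 8,\\ Q^2\oplus\prod_p\mathbb Z_p^{\,p-1}&n\equiv3\pmod4,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 3.** Let $p$ be odd and $1\neq G\subset\mathbb Z_p^\times$ finite. The space of $q$-expansion maps $\mathrm{tmf}_p^{hG}\to KU((q))_p^{hG}$ is contractible. For the target $KU[[q]]_p^{hG}$ it is connected, with $\pi_n\cong\mathbb Z_p^{\,p-1}$ if $n\equiv-1\pmod{2|G|}$ and $\pi_n=0$ otherwise.

Thus the bounds in Theorems A and B of [D1] are optimal for their stated targets. They become $\infty$ after inverting $q$ and completing at an odd prime.

The uniqueness statement of [HL] is sometimes quoted integrally, for example in the introduction of [DL]. Theorem 2 shows that $K$-homology does not determine the map at 2. From [HL] we use only the existence of (1), and any choice of that square will do.

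**Theorem 4.** Regard all groups as discrete.

(a) For every prime $p$, the $p$-completion of (1) lifts to $\mathrm{Fun}(B(\mathbb Z_p^\times/\{\pm1\}),\mathrm{CAlg})$, extending the Adams actions on $\mathrm{TMF}_p$ and on $KO[[q]]_p\to KO((q))_p$. For $p$ odd, the space of such lifts is contractible.

(b) For every subring $\Lambda\subsetneq\mathbb Q$, the localisation of (1) lifts to $\mathrm{Fun}(B(\Lambda^\times/\{\pm1\}),\mathrm{CAlg})$, compatibly with (a).

Taking connective covers gives coherent actions on $\mathrm{tmf}_p$ and $\mathrm{tmf}[1/n]$. Taking fixed points gives an action of $\mathbb Z_p^\times/G$ on $\mathrm{tmf}_p^{hG}$. This removes both the truncation and the exclusion of 2 from Theorems C and D of [D1].

### Method and credit

That the relevant obstruction groups lie on two lines is known from [B], [LN] and [D1]. We identify the operator whose kernel and cokernel they are. It is governed by the divided derivative of Frobenius, which vanishes exactly at the cusps.

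Our two-cell presentation is modelled on Hopkins's presentation of $L_{K(1)}\mathrm{tmf}$ [H, La, CV]. The resulting exact sequence generalises one used for strict units; see Li–Luecke [LL, §§4–5] and the work of Carmeli–Luecke and Carmeli–Yuan cited there. Lemma 4.1 follows Lurie's idea that the Tate curve is defined over the sphere [L1, §4.3]; compare [DL]. Section 5 uses the principle that purity implies formality, due to Deligne and Sullivan.

## 2. An exact sequence for mapping spaces

Let $k$ be $KO_p$, or $KU_p^{hG}$ as in Theorem 3. In this section all $k$-algebras, sums and tensor products are $p$-complete, hence $K(1)$-local.

Call a $k$-algebra $R$ *flat* if $\pi_0R$ is torsion-free and $\pi_0R\otimes_{\mathbb Z_p}\pi_*k\cong\pi_*R$. Equivalently, $R$ is a completed sum of copies of $k$ as a module.

We use the following results of McClure and Hopkins [M, H].

* The ring $\pi_0$ of a $K(1)$-local $\mathbb E_\infty$-ring has a natural operation $\theta$ with $\theta(1)=0$ and
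$$\theta(a+b)=\theta a+\theta b+\tfrac{a^p+b^p-(a+b)^p}{p},\qquad\theta(ab)=a^p\theta b+b^p\theta a+p\,\theta a\,\theta b .$$
* The ring map $\phi(a)=a^p+p\theta a$ is the Adams operation $\psi^p$ on $KU_p^0(Y)$ for a space $Y$. On $\pi_0KO[[q]]_p$ and $\pi_0KO((q))_p$ it is $q\mapsto q^p$.
* The free $k$-algebra $k\{x_0\}$ on a class of degree 0 is flat, with $\pi_0=\mathbb Z_p[x_0,x_1,\dots]^\wedge_p$ and $x_i=\theta^ix_0$.

**Lemma 2.1.** Let $R$ be flat, and let $T$ be a sequential colimit of étale $\pi_0R/p$-algebras. There is an $R$-algebra $R'$, flat over $k$, with $\pi_0R'/p=T$ and
$$\mathrm{CAlg}_R(R',C)\simeq\mathrm{Hom}_{\pi_0R/p}(T,\pi_0C/p)$$
for all $p$-complete $R$-algebras $C$.

*Proof.* If $T$ is étale, lift it to an étale $\pi_0R$-algebra, realise this as an étale $R$-algebra [L2, §7.5], and complete. Maps out of an étale algebra are computed on $\pi_0$. The ring $\pi_0C$ is derived $p$-complete, hence henselian along $p$, and the formula follows.

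The formula makes the construction functorial in $T$, so in general we can take the completed colimit. Each step preserves flatness. ∎

Let $A$ be flat and put $W=\pi_0A$. A *coordinate* is an element $x\in W$ such that $W/p$ is a sequential colimit of étale $\mathbb F_p[x]$-algebras. Then each $W/p^n$ is formally étale over $\mathbb Z/p^n[x]$, which has two consequences.

* **(E1)** A ring map from $W$ to a $p$-adically complete ring $C$ is the same as a map $W/p\to C/p$ together with a lift of the image of $x$.
* **(E2)** There is a derivation $w\mapsto w'$ of $W$ with $x'=1$. Every derivation $\delta$ into a $p$-adically complete module satisfies $\delta(w)=w'\delta(x)$.

Fix a coordinate. Apply Lemma 2.1 to $k\{x_0\}$ and $T=(W/p)[x_1,x_2,\dots]$, with $x_0\mapsto x$, and call the result $P$. By (E1) there is a unique $\iota\colon W\to\pi_0P$ lifting the inclusion, with $\iota(x)=x_0$. It identifies $\pi_0P$ with $W[x_1,x_2,\dots]^\wedge_p$.

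Lemma 2.1 also gives $\rho\colon P\to A$ with $\rho(x_0)=x$ and $\rho\iota=\mathrm{id}$. Put
$$r=x_1-\iota(\theta x)\in\pi_0P .$$
Then $\rho(r)=0$. Fix a nullhomotopy.

**Proposition 2.2.** Let $k\{y\}\to P$ send $y$ to $r$, and let $k\{y\}\to k$ send $y$ to $0$. The induced map $P\otimes_{k\{y\}}k\to A$ is an equivalence.

*Proof.* Let $W_i=W[x_1,\dots,x_i]^\wedge_p\subset\pi_0P$. The map $\phi\iota$ is Frobenius mod $p$ and sends $x$ to $x_0^p+px_1$. By (E1) it lands in $W_1$. Hence $\phi(W_i)\subset W_{i+1}$. Since $W_{i+1}\cap p\,\pi_0P=pW_{i+1}$, we also have $\theta(W_i)\subset W_{i+1}$.

The addition formula now gives $\theta^ir\in x_{i+1}+W_i$, by induction. So $\pi_0P/p$ is polynomial over $W/p$ on the elements $\theta^ir$, $i\ge0$.

Choose $w_\alpha\in W$ lifting a basis of $W/p$. The classes $\iota w_\alpha$ define a map $\bigoplus_\alpha k\{y\}\to P$ of $k\{y\}$-modules. Both sides are flat over $k$, and the map is bijective on $\pi_0/p$, so it is an equivalence. The pushout is therefore $\bigoplus_\alpha k$. It maps to $A$ by the classes $w_\alpha$, and this map is an equivalence. ∎

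Define
$$\lambda=\phi(x)'/p=x^{p-1}+(\theta x)'\in W .$$
For $t\ge1$ with $\pi_tk\ne0$, choose a generator $\epsilon_t$ of $\pi_tk$ and put
$$c_t=\begin{cases}p^{t/2-1}&\pi_tk\cong\mathbb Z_p,\\ 1&t=1,\\ 0&t>1,\ \pi_tk\cong\mathbb Z/2.\end{cases}$$
The first case occurs only for $t\ge4$. So $p$ divides $c_t$ whenever $t\ge2$.

**Proposition 2.3.** Let $B$ be flat, and let $f_0\colon W\to B_0=\pi_0B$ be a ring map commuting with $\theta$. Let $X$ be the space of $k$-algebra maps $A\to B$ inducing $f_0$. Define $\partial_t\colon\pi_tB\to\pi_tB$ by
$$\partial_t(b\epsilon_t)=\big(c_t\phi(b)-f_0(\lambda)\,b\big)\epsilon_t .$$
Then $X$ is nonempty and $\pi_0X$ is a torsor under $\operatorname{coker}\partial_1$. At each base point there are exact sequences, natural in $B$,
$$0\to\operatorname{coker}\partial_{n+1}\to\pi_nX\to\ker\partial_n\to0\qquad(n\ge1).\tag{2}$$

*Proof.* By Lemma 2.1, evaluation at $x_0$ is a covering map $\mathrm{CAlg}_k(P,B)\to\Omega^\infty B$, trivial over each component. By (E1), restriction along $\iota$ identifies the components of its source with the ring maps $W\to B_0$. Let $Z$ be the component of $f_0$. Then $\pi_tZ=\pi_tB$ for $t\geq1$.

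Since $f_0$ commutes with $\theta$, evaluation at $r$ maps $Z$ to the zero component $\Omega_0^\infty B$. Proposition 2.2 gives a fibre sequence
$$X\to Z\xrightarrow{\ r\ }\Omega^\infty_0B.\tag{3}$$
It remains to show that $r$ induces $\partial_t$ on $\pi_t$.

A class $m\in\pi_tZ$ gives a map $P\to B^{S^t}$, and $\pi_0B^{S^t}=B_0\oplus\pi_tB$ is a square-zero extension. By (E2), this map sends $\iota w$ to $f_0(w)+f_0(w')m$. So it sends $r$ to
$$\theta(f_0x+m)-f_0(\theta x)-f_0((\theta x)')\,m=\theta(m)-f_0(\lambda)\,m .$$
As $\epsilon_t^2=0$ in this ring, the product formula gives $\theta(b\epsilon_t)=\phi(b)\theta(\epsilon_t)$. We check that $\theta(\epsilon_t)=c_t\epsilon_t$.

* If $\pi_tk\cong\mathbb Z_p$, this follows from $\psi^p\epsilon_t=p^{t/2}\epsilon_t$.
* Let $t=1$ and $p=2$. The sign line bundle $L$ has $\theta L=0$, because $KO_2^0(BC_2)$ embeds in the torsion-free ring $KU_2^0(BC_2)$, where $\psi^2L=L^2$. On $S^1$ we have $L=1+\epsilon_1$, so $0=\theta(\epsilon_1)-\epsilon_1$.
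* In the remaining cases, $\epsilon_t$ pulls back to $\epsilon_1\epsilon_{t-1}$ on $S^1\times S^{t-1}$, and pullback is injective. We have $\theta(\epsilon_1\epsilon_{t-1})=2\theta(\epsilon_1)\theta(\epsilon_{t-1})=0$. ∎

## 3. The spaces of $q$-expansions

### 3.1. The $K$-theory of tmf

We use three standard facts. For (V1) see [La], [B, §§5–7] and [CV]. For (V2) and (V3) see [K1] and [K2, Chapter V].

* **(V1)** The algebra $(KO\otimes\mathrm{tmf})_p$ is flat over $KO_p$. Its $\pi_0$ equals $\pi_0(KU\otimes\mathrm{tmf})_p$ and is Katz's ring $V$ of $p$-adic modular functions holomorphic at the cusps, with $\phi$ its Frobenius. The image of $K_0\mathrm{tmf}$ is dense. A modular form $F$ of weight $w$ gives the element $Fu^{-w}\in V$, which we also call $F$.
* **(V2)** The scheme $\operatorname{Spec}V/p$ is the limit of the Igusa tower. This is a tower of smooth affine curves, étale over the compactified moduli stack $\overline{\mathcal M}_{\mathbb F_p}$. The cusps form the reduced divisor $\Delta=0$.
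* **(V3)** The $q$-expansion $V\to\mathbb Z_p[[q]]$ is injective and carries $\phi$ to $q\mapsto q^p$. The derivation $D=q\,d/dq$ preserves $V$, so $D\phi=p\phi D$. By the Kodaira–Spencer isomorphism, $D$ generates the module of vector fields vanishing along the cusps.

Let $B$ be a flat $KO_p$-algebra. A map $f\colon\mathrm{tmf}\to B$ is the same as a $KO_p$-algebra map $(KO\otimes\mathrm{tmf})_p\to B$. Let $f_0\colon V\to B_0$ be its effect on $\pi_0$.

By density and torsion-freeness, $f_0$ determines and is determined by the effect of $f$ on rational homotopy. The same argument applies to the effect on completed $K_0$. For the targets of Theorem 2, $K_0B$ is torsion-free, so the same holds for uncompleted $K_0$. Hence $X(f)$ is the space studied in [D1].

Suppose $B_0$ is local, and let $\mathfrak m\subset V$ be the preimage of its maximal ideal. A smooth curve is Zariski locally étale over $\mathbb A^1$. So by (V2) there is $s\notin\mathfrak m$ such that
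$$A=(KO\otimes\mathrm{tmf})_p[1/s]^\wedge_p$$
has a coordinate $x$. Since $f_0(s)$ is a unit, $X(f)$ is the space $X$ of Proposition 2.3 for this $A$.

By (V3), $D=h\,d/dx$ on $W=\pi_0A$, where $h$ is a unit multiple of $\Delta$. Evaluating $D\phi=p\phi D$ on $x$ gives
$$h\lambda=\phi(h).\tag{4}$$
As $h$ is a nonzerodivisor in $W/p$, it follows that $\lambda\equiv h^{p-1}\pmod p$.

### 3.2. Proofs of Theorems 1–3

Write $\ell\in B_0/p$ for the reduction of $f_0(\lambda)$.

**Lemma 3.1.** In the situation of Theorem 1, $\Delta_f=f_0(\Delta)$ is nonzero mod $p$, and $\ell$ is a unit multiple of $\Delta_f^{p-1}$ mod $p$.

*Proof.* The second claim was just shown. For the first, write $f_0(h)=p^ib$ with $p\nmid b$. By (4), $bf_0(\lambda)=\phi(b)\equiv b^p\not\equiv0\pmod p$. So $\ell\neq0$, and the second claim implies the first. ∎

**Lemma 3.2.** In Proposition 2.3, suppose that $\ell\ne0$ and $t\geq2$.

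(a) If $B_0=\mathbb Z((q))^\wedge_p$, then $\partial_t$ is bijective.

(b) If $B_0=\mathbb Z_p[[q]]$ and $\ell$ has order $d$, then $\partial_t$ is injective with cokernel $(\pi_tk)^d$.

*Proof.* Since $p\mid c_t$, the map $\partial_t$ is multiplication by $-\ell$ mod $p$. In (a) this is bijective. In (b), consider
$$\pi_tB\oplus\bigoplus_{i=0}^{d-1}q^i\,\pi_tk\to\pi_tB,\qquad(m,v)\mapsto\partial_tm+v .$$
This is bijective mod $p$. The groups involved are either $\mathbb F_2$-vector spaces, or $p$-complete and torsion-free. In both cases a map that is bijective mod $p$ is bijective. ∎

**Proof of Theorem 1.** Apply Lemmas 3.1 and 3.2 to (2), with $d=e(p-1)$ in case (b). This gives $\pi_n$ for $n\ge2$. For odd $p$ we have $\pi_1B=\pi_2B=0$, and the proof is complete.

Let $p=2$. Then $\partial_1(b\eta)=(b^2+\ell b)\eta$, whose kernel is $\{0,\ell\eta\}$. The substitution $b=\ell z$ turns $b^2+\ell b$ into $\ell^2\wp(z)$. This proves (a).

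In case (b), the same substitution identifies $\partial_1$ with
$$\wp\colon q^{-e}\mathbb F_2[[q]]\to q^{-2e}\mathbb F_2[[q]].$$
This map is bijective on $q\mathbb F_2[[q]]$. The two quotients by that subspace have dimensions $e+1$ and $2e+1$, and the kernel has dimension 1. So the cokernel has dimension $e+1$, which counts the components.

Finally, (2) presents $\pi_1X$ as an extension of $\{0,\ell\eta\}$ by $\operatorname{coker}\partial_2=\mathbb F_2[q]/q^e$. For $e>0$, compare with the flat target $KO_2\otimes\mathbb S[q]/q^e$. The comparison is bijective on $\operatorname{coker}\partial_2$ and kills $\ell\eta$. It therefore gives a retraction of $\pi_1X$ onto $\operatorname{coker}\partial_2$. Hence $\pi_1X\cong(\mathbb Z/2)^{e+1}$. ∎

**Proof of Theorem 2.** Put $\widehat B=\prod_pB_p$. The arithmetic square gives
$$X(f)\simeq X_1\times_{X_2}\prod_pX(f_p),$$
where $X_1$ and $X_2$ are the components of $f$ in $\mathrm{CAlg}(\mathrm{tmf},B_{\mathbb Q})$ and $\mathrm{CAlg}(\mathrm{tmf},\widehat B_{\mathbb Q})$.

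The rational $\mathbb E_\infty$-ring $\mathrm{tmf}_{\mathbb Q}$ is free on generators of degrees 8 and 12. So $\pi_nX_1=\pi_{n+8}B_{\mathbb Q}\oplus\pi_{n+12}B_{\mathbb Q}$ for $n\ge1$, and likewise for $X_2$. The map $X_1\to X_2$ is injective on these groups. Its fibre therefore has $\pi_n=Q^2$ for $n\equiv3\pmod4$, and no other homotopy.

This is also the fibre of $X(f)\to\prod_pX(f_p)$ over every point. By Theorem 1, $\prod_p\pi_{4m}X(f_p)$ is killed by 2 for $m\geq1$. So the boundary maps to $Q^2$ vanish. The extensions split because $Q^2$ is divisible. The explicit list is the case $\Lambda=\mathbb Z$, $e=1$. ∎

**Proof of Theorem 3.** Let $k=KU_p^{hG}$. The group $G$ acts on $V$ through $\mathrm{tmf}_p$ and through $KU_p$. An element $a$ multiplies $Fu^{-w}$ by $a^w$ and by $a^{-w}$ respectively, so by density the two actions are mutually inverse. Since $|G|$ is prime to $p$,
$$\pi_*(k\otimes\mathrm{tmf}_p^{hG})_p=V[u^{\pm1}]^{G\times G}=V^G\otimes\pi_*k .$$
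As in §3.1, the $q$-expansion maps correspond to the $k$-algebra maps whose effect $f_0$ on $V^G$ is $q$-expansion. This $f_0$ commutes with $\theta$ by (V3).

Invert the $G$-invariant element $s=(c_4c_6)^{p-1}$, whose $q$-expansion is a unit. On the locus $c_4c_6\neq0$, the function $x=1/j$ makes $\overline{\mathcal M}$ a $\{\pm1\}$-gerbe over an open subset of $\mathbb A^1$. So $\operatorname{Spec}V[1/s]/p$ is a pro-étale $\mathbb Z_p^\times/\{\pm1\}$-torsor over an open subset of $\mathbb A^1_{\mathbb F_p}$. Hence $x$ is a coordinate on $V^G[1/s]^\wedge_p$.

Let $\xi(q)=q+\cdots$ be the expansion of $x$. Differentiating $f_0(\phi x)=\xi(q^p)$ gives
$$f_0(\lambda)\,\xi'(q)=q^{p-1}\xi'(q^p).$$
So $\ell$ has order $p-1$. Now apply Proposition 2.3 and Lemma 3.2, using $\pi_*k=\mathbb Z_p[u^{\pm|G|}]$. ∎

**Remark 3.3.** Suppose $\Delta_f=0$, so that $f_0(h)=0$. Differentiating (4) gives $h'\lambda+h\lambda'=p\lambda\phi(h')$. Since the cusps are reduced, $f_0(h')$ is a unit, and hence $f_0(\lambda)=0$. For odd $p$, the only nontrivial homotopy groups are therefore
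$$\pi_{4m-1}X(f)=B_0/p^{2m-1}\phi(B_0),\qquad m\ge1.$$
For example, evaluation at the cusp $\mathrm{tmf}\to KO_p$ has $\pi_{4m-1}=\mathbb Z/p^{2m-1}$.

When $\frac12\in\Lambda$, the proof of Theorem 2 applies to such $f$ unchanged. Thus for *every* $f$ in [D1, Theorem A], the homotopy of $X(f)$ is concentrated in degrees $3\bmod4$, and $\pi_3X(f)\ne0$.

## 4. Coherent $p$-adic Adams operations

Put $\Gamma=\mathbb Z_p^\times/\{\pm1\}$.

### 4.1. The known actions

We recall the construction of [L3] and [D3]; see also [D2, §1]. Consider pairs $(R,\mathbf G)$, with $R$ a connective $p$-complete $\mathbb E_\infty$-ring and $\mathbf G$ a $p$-divisible group of dimension one over $R$. A morphism is a ring map together with an equivalence after base change.

The values of $\mathbf G$ are $p$-power torsion $\mathbb Z$-module spectra, hence canonically $\mathbb Z_p$-modules. So $\mathbb Z_p^\times$ acts by scalars, coherently and compatibly with homomorphisms and base change.

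* **(L1)** Let $\mathfrak O(R,\mathbf G)$ be the $p$-completed orientation classifier of the identity component $\mathbf G^\circ$. It is functorial and commutes with completed base change. One has $\mathfrak O(\mathbb S_p,\mu_{p^\infty})=KU_p$ [L3, Theorem 2.0.8, §§4.3, 6.5].
* **(L2)** Let $U=(R_0,E)$ be affine and étale over the moduli stack of smooth elliptic curves over $\mathbb F_p$. Then $E[p^\infty]$ has a universal deformation $(R_U,\mathbf G_U)$, with $\pi_0R_U/p=R_0$. If $\pi_0R/p$ is reduced, maps $(R_U,\mathbf G_U)\to(R,\mathbf G)$ are the same as maps between the reductions to $\pi_0/p$ [L3, Theorem 3.4.1].
* **(L3)** One has $\mathrm{TMF}_p=\lim_U\mathfrak O(R_U,\mathbf G_U)$. The scalars induce the Adams operations on $\mathrm{TMF}_p$ and $KU_p$. In both cases $\psi^a$ acts on $\pi_{2w}$ modulo torsion by $a^w$.

The group $\Gamma$ acts on $KO_p=KU_p^{h\{\pm1\}}$, and hence on $KO[[q]]_p\to KO((q))_p$.

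The action on $\mathrm{TMF}_p$ also factors through $\Gamma$, as follows. Let $\mathcal E$ be the category of the objects $U$. Let $\mathcal E'$ have the same objects, with morphisms the pairs $(\beta,a)$, for $\beta$ in $\mathcal E$ and $a\in\mathbb Z_p^\times$, modulo $(\beta,a)\sim([-1]\beta,-a)$. Then $\mathcal E'\to B\Gamma$ is a fibration with fibre $\mathcal E$.

By (L2), the diagram in (L3) extends to $\mathcal E'$. Its right Kan extension to $B\Gamma$ is the action on $\mathrm{TMF}_p$. Each projection $\mathrm{TMF}_p\to\mathfrak O(R_U,\mathbf G_U)$ is then $\mathbb Z_p^\times$-equivariant.

Let $X$ be the space of $q$-expansion maps $\mathrm{TMF}_p\to KO((q))_p$. Since $\mathrm{TMF}=\mathrm{tmf}[\Delta^{-24}]$, this is the space of Theorem 1(a). By (L3), conjugation by $\Gamma$ preserves $X$. A point of $X^{h\Gamma}$ is an equivariant $q$-expansion map.

### 4.2. The prime 2

For odd $p$ the space $X$ is contractible. At 2 we must first show that $\Gamma$ preserves each of its components.

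**Lemma 4.1.** For $p=2$, the space $X^{h\Gamma}$ is nonempty.

*Proof.* Work over $\mathbb S[q^{\pm1}]$. Let $\mathbb G_m$ be the strict multiplicative group, a sheaf of connective $\mathbb Z$-module spectra. Let $\mathcal T$ be the cofibre of $q\colon\underline{\mathbb Z}\to\mathbb G_m$ in Zariski sheaves. Put
$$\mathbf G_q=\operatorname{colim}_n\ \tau_{\ge0}\operatorname{fib}(p^n\colon \mathcal T\to \mathcal T).$$

The $n$-th term maps to $\underline{\mathbb Z/p^n}$, and its fibre over $i$ is the functor of $p^n$-th roots of $q^i$ in $\mathbb G_m$. That functor is corepresented by a base change of $\mathbb S[z^{\pm1}]\to\mathbb S[z^{\pm1/p^n}]$. So each term is finite flat.

Over discrete rings these are the Katz–Mazur groups, which form a $p$-divisible group. Over $\mathbb Z((q))$ it is that of the Tate curve, compatibly with the inclusion of $\mu_{p^\infty}$ [KM, §§8.7–8.8]. Faithful flatness of multiplication by $p$ between successive terms can be checked on $\pi_0$. So $\mathbf G_q$ is a $p$-divisible group.

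It is an extension of $\mathbb Q_p/\mathbb Z_p$ by $\mu_{p^\infty}$, so $\mathbf G_q^\circ\simeq\mu_{p^\infty}^\circ$. By (L1), there is a $\mathbb Z_2^\times$-equivariant equivalence
$$\mathfrak O(\mathbb S((q))_2,\mathbf G_q)\simeq KU((q))_2.$$

Let $U$ be the curve $y^2+xy=x^3+z$ over $\mathbb F_2[z^{\pm1}]$. It has $j=1/z$, so it is étale over the moduli stack. Mod 2, the substitution $y\mapsto y+a_4$ puts the Tate curve $y^2+xy=x^3+a_4x+a_6$ in this form, with $z=a_6+a_4^2$. So (L2) gives a morphism $(R_U,\mathbf G_U)\to(\mathbb S((q))_2,\mathbf G_q)$.

Every morphism is equivariant for scalars. We therefore obtain $\mathbb Z_2^\times$-equivariant maps
$$\mathrm{TMF}_2\to\mathfrak O(R_U,\mathbf G_U)\to KU((q))_2 .$$
By the Serre–Tate theorem, the second map classifies the Tate curve on $\pi_0$, with the standard identification of its formal group with $\widehat{\mathbb G}_m$. So the composite is a $q$-expansion map.

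The action on $\mathrm{TMF}_2$ is inflated from $\Gamma$. The composite is therefore adjoint to a $\Gamma$-equivariant map to $KU((q))_2^{h\{\pm1\}}=KO((q))_2$. ∎

**Lemma 4.2.** For $p=2$, the group $\Gamma$ acts trivially on $\pi_0X$.

*Proof.* Use §2 with $A=(KO\otimes\mathrm{TMF})_2$ and $B=KO((q))_2$. Since $c_4$ and $c_6$ are units in $V$ at 2, the element $x=1/j$ is a coordinate on $W=V[1/\Delta]^\wedge_2$.

For $g,g'\in X$, let $d(g,g')\in\operatorname{coker}\partial_1$ be their difference in the torsor $\pi_0X$. By (3) it is computed as follows. Choose a path $\gamma$ in $Z$ from $g\rho$ to $g'\rho$, evaluate it at $r$, and close it to a loop using the nullhomotopy of $\rho(r)$.

We give a more intrinsic description. Let $C$ be the equaliser of $g,g'\colon A\to B$. The two maps agree on $\pi_0A=W$ and on $\pi_1A=W\eta$, so there is an exact sequence
$$0\to\pi_1B\to\pi_0C\to W\to0.\tag{5}$$
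The ring $C$ acts on the fibre $\Omega B$ of $C\to A$ through $C\to A\xrightarrow{g}B$. Hence (5) is a square-zero extension.

A path $\gamma$ as above is a lift $\tilde\rho\colon P\to C$ of $\rho$. It gives a ring section $\sigma=\tilde\rho\iota$ of (5). The loop just described represents, up to sign,
$$\tilde\rho(r)=\theta(\sigma x)-\sigma(\theta x)\in\pi_1B.\tag{6}$$
Signs do not matter, as $2\pi_1B=0$.

Changing $\gamma$ by $m\in\pi_1Z=\pi_1B$ changes $\sigma(x)$ by $m$. By (E2), a section is determined by its value on $x$. So every ring section arises from some $\gamma$. Thus $d(g,g')$ is the class of (6) for *any* ring section $\sigma$, and it depends only on (5) as an extension of rings with $\theta$.

An element $a\in\Gamma$ sends $g$ to $\psi^a\circ g\circ(\psi^a\otimes\psi^a)^{-1}$. The automorphism $\psi^a\otimes\psi^a$ fixes each $Fu^{-w}$, so it is the identity on $W$ by density. The automorphism $\psi^a$ is the identity on $\pi_1B=B_0\eta$. So the extensions (5) for $(g,g')$ and $(ag,ag')$ are isomorphic by a map that is the identity on both ends. Hence $d(ag,ag')=d(g,g')$.

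By Lemma 4.1 we can choose $g$ with $ag\simeq g$. Then $d(g,ag')=d(g,g')$, so $ag'\simeq g'$ for all $g'$. ∎

### 4.3. Proof of Theorem 4(a)

Since (1) is a pullback, it suffices to make its bottom row $f\in X$ equivariant. The space of lifts in the theorem is the fibre of $X^{h\Gamma}\to X$ over $f$. For odd $p$ this is contractible, by Theorem 1(a).

Let $p=2$. By Lemma 4.2, $\Gamma$ acts on the component of $f$, which is a $K(\mathbb Z/2,1)$. The only obstruction to a homotopy fixed point lies in $H^2(\Gamma;\mathbb F_2)$.

As a discrete group, $\Gamma\cong\mathbb Z_2$. The quotient $\mathbb Z_2/\mathbb Z$ is uniquely 2-divisible, so it has the mod 2 cohomology of a point. The Hochschild–Serre spectral sequence then gives
$$H^2(\Gamma;\mathbb F_2)\cong H^2(\mathbb Z;\mathbb F_2)=0.\qquad∎$$

**Remark 4.3.** Any endomorphism of $\mathrm{Tmf}_p$ compatible up to homotopy with $\psi^a$ on both $\mathrm{TMF}_p$ and $KO[[q]]_p$ is homotopic to our $\psi^a$. In particular, our action refines the operations of [D2].

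To see this, use the Mayer–Vietoris sequence for maps into the pullback (1). It suffices that
$$\pi_1\mathrm{CAlg}(\mathrm{Tmf},KO[[q]]_p)\to\pi_1\mathrm{CAlg}(\mathrm{Tmf},KO((q))_p)$$
be surjective at the relevant base point. As $\mathrm{tmf}\to\mathrm{Tmf}$ is a $K(1)$-equivalence, this follows from (2): the target is $\ker\partial_1$, and $\ker\partial_1$ is the same for both rings.

## 5. Proof of Theorem 4(b)

Identify $\Lambda^\times/\{\pm1\}$ with the group $H$ of positive units of $\Lambda$. We may assume $H\neq1$.

Call a rational spectrum with $H$-action *pure* if its odd homotopy vanishes and each $a\in H$ acts on $\pi_{2w}$ by $a^w$.

**Lemma 5.1.** The functor $\pi_*$ is an equivalence from pure $\mathbb E_\infty$-rings with $H$-action to evenly graded commutative $\mathbb Q$-algebras.

*Proof.* Let $M$ and $N$ be pure spectra, and let $Y$ be their mapping spectrum with the conjugation action. Then $Y$ is pure.

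Choose $1\ne a\in H$. The endomorphism $a-1$ is invertible on $\tau_{\geq1}Y$, so $(\tau_{\ge1}Y)^{h\langle a\rangle}=0$. Since $H$ is abelian, it follows that $(\tau_{\ge1}Y)^{hH}=0$. The equivariant mapping space is therefore the discrete set $\pi_0Y=\mathrm{Hom}(\pi_*M,\pi_*N)$.

Every evenly graded vector space is realised by a sum of Eilenberg–Mac Lane spectra. By the Künneth formula, $\pi_*$ is thus a symmetric monoidal equivalence on pure spectra. Now pass to commutative algebras. ∎

Let $R$ be $KO$ or $\mathrm{TMF}$, and put $\widehat R=\prod_{p\notin\Lambda^\times}R_p$. The group $H$ acts on $\widehat R$ by §4.1. The torsion in $\pi_*R$ has bounded exponent, so (L3) shows that $\widehat R_{\mathbb Q}$ is pure.

Let $R^\natural$ be the pure algebra with homotopy $\pi_*R_{\mathbb Q}$. Lemma 5.1 gives an equivariant map $R^\natural\to\widehat R_{\mathbb Q}$ realising the canonical map on homotopy groups.

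The ring $R_{\mathbb Q}$ is a localisation of a free rational $\mathbb E_\infty$-ring. So its maps to rational rings are classified up to homotopy by their effect on homotopy groups. Hence the underlying map of $R^\natural\to\widehat R_{\mathbb Q}$ is equivalent to the canonical map $R_{\mathbb Q}\to\widehat R_{\mathbb Q}$. The pullback
$$R_\Lambda\simeq R^\natural\times_{\widehat R_{\mathbb Q}}\widehat R$$
thus carries an $H$-action whose completions are the Adams actions.

Tensoring $KO_\Lambda$ with $\mathbb S[[q]]\to\mathbb S((q))$ makes the right column of (1) equivariant after localisation. Let $B=KO((q))_\Lambda$, and let $f\colon\mathrm{TMF}_\Lambda\to B$ be the bottom row.

Part (a) makes $\widehat f\colon\widehat{\mathrm{TMF}}\to\widehat B$ equivariant. The rings $B_{\mathbb Q}$ and $\widehat B_{\mathbb Q}$ are pure. By Lemma 5.1, $q$-expansion defines an equivariant map $\mathrm{TMF}^\natural\to B_{\mathbb Q}$ compatible with $\widehat f_{\mathbb Q}$. Taking pullbacks gives an equivariant map $f'\colon\mathrm{TMF}_\Lambda\to B$.

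The underlying map of $f'$ is a $q$-expansion map with $f'_p\simeq f_p$ for all $p\notin\Lambda^\times$. Theorem 2 in degree 0 gives $f'\simeq f$. So the localised cospan in (1) is equivariant, and hence so is its pullback. ∎
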